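# Case-cohort asymptotics from two second-moment calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan and Wellner proved that weighted estimators in the Cox and additive hazards models are consistent and asymptotically normal when the covariates and weights vary with time and the weights depend on the outcome. We give a short proof that treats both models together. It uses an identity for ratios, two second-moment calculations and the classical central limit theorem. It needs no martingales, no empirical process theory and no convergence uniform in time. It also removes the bounded-variation hypotheses and improves the remainder from $o_p(n^{-1/2})$ to $O_p(n^{-1})$.

## 1. Introduction

In a case-cohort study (Prentice, 1986), covariates are measured only on the failures and on a random subcohort. Weights correct for this sampling. A subject's weight at time $t$ may depend on whether the subject fails after $t$, so the weights need not be predictable.

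**Known results and proofs.** Martingale proofs cover the full cohort (Andersen and Gill, 1982; Lin and Ying, 1994) and risk sets formed from the subcohort alone (Self and Prentice, 1988). Hjort and Pollard (1993) shortened the full-cohort Cox proof by convexity. These arguments do not cover non-predictable weights.

Estimators with such weights were studied by Borgan et al. (2000) and Kulich and Lin (2000, 2004), among others. Three methods are available for them.

1. One combines a functional central limit theorem, an almost sure representation and a Helly-type lemma for functions of bounded variation, as in Lin, Wei, Yang and Ying (2000).
2. One applies an infinite-dimensional Z-theorem and verifies its Donsker conditions (Breslow and Wellner, 2007; Saegusa and Wellner, 2013; Hu, 2024). These papers also treat estimated weights or sampling without replacement, which lie outside the theorem considered here.
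3. Nan and Wellner (2013), cited below as NW with the numbering of the arXiv version, adapt a Z-theorem of Chen, Linton and Van Keilegom (2003). They verify its conditions through Donsker theorems for processes of bounded variation and preservation theorems for products, quotients, closures and convex hulls.

The main result of NW is consistency and asymptotic linearity in both models, with two possibly different time-dependent weights (Propositions 3.2, 3.3, 3.5 and 3.6). This is the result we reprove.

**What is new.** All three methods control the risk-set average of the covariates uniformly in time. We show that this step can be omitted. The average enters the estimating function only through integrals against measures that each depend on a single subject. Conditionally on that subject, a variance bound at each fixed time suffices.

The whole proof is one lemma (Section 3) followed by finite-dimensional calculus (Section 4). It has no separate consistency argument, and the only limit theorem it cites is the central limit theorem for bounded i.i.d. vectors. It also gives three improvements on NW:

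- Covariates and weights need only be bounded and measurable.
- The remainder in the linear expansion is $O_p(n^{-1})$.
- Existence and uniqueness of the root are proved.

**Credit for the ingredients.** The second moment of a degenerate double sum is computed as in Hoeffding (1948). Bailey (1983) represented the unweighted Cox score by independent terms. Gu (1992) and Lai and Wang (1993) used U-statistic expansions for censored data. The ratio identity is standard: it appears, for example, in Hait (2026, Section A.1.2), where it is followed by a Donsker argument. Mukhin et al. (2026, Lemma C.4) use moment bounds for risk-set ratios. Our passage from the score to its root is classical, and is close in spirit to Hjort and Pollard (1993) and Kuchibhotla (2018). The contribution is to show that these elementary tools prove the full weighted theorem.

## 2. The theorem

A subject has failure time $T$, censoring time $C\le\tau<\infty$, covariate process $Z(t)\in\mathbb R^d$, and weight processes $\Omega(t)$ and $W(t)$. Put
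$$
Y=\min(T,C),\quad \Delta=1(T\le C),\quad H(t)=1(Y\ge t),\quad N(t)=\Delta\,1(Y\le t).
$$
The complete data are $X=(Y,\Delta,(Z(t))_{t\le Y})$. Subjects $1,\dots,n$, including their weights, are i.i.d. All processes are jointly measurable, and time integrals run over $[0,\tau]$. We assume the following.

**(H1)** For a constant $K$, we have $|Z|\le K$ and $0\le\Omega,W\le K$.

**(H2)** $E\{\Omega(t)\mid X\}=E\{W(t)\mid X\}=1$ for each $t$, and $E\{\Omega(Y)\mid X\}=1$.

**(H3)** $P(Y\ge\tau)>0$. Given the path of $Z$, the times $T$ and $C$ are independent, and $T$ has hazard $\lambda(t\mid Z)$ as in the table below.

The table also defines a risk process $r$ and a random signed measure $\mu$, which may depend on $\theta$.

| Model | $\lambda(t\mid Z)$ | $r(t,\theta)$ | $d\mu$ |
|---|---|---|---|
| Cox | $\lambda_0(t)e^{\theta_0'Z(t)}$ | $H(t)e^{\theta'Z(t)}$ | $\Omega\,dN$ |
| Additive | $\lambda_0(t)+\theta_0'Z(t)$ | $H(t)$ | $\Omega\,(dN-H\,\theta'Z\,dt)$ |

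The function $\lambda_0$ is integrable, because $Z$ is bounded and $P(T\ge\tau)>0$.

For $g$ a bounded function of $Z(t)$, define the sample and population risk-set averages
$$
\langle g\rangle_n=\frac{\sum_j W_jr_jg_j}{\sum_j W_jr_j},
\qquad
\langle g\rangle=\frac{E(Wrg)}{E(Wr)}=\frac{E(rg)}{Er},
$$
with $0/0=0$. Both are functions of $(t,\theta)$, and the last equality holds by (H2). The population denominator satisfies
$$
s:=E(Wr)=Er\ge e^{-K|\theta|}P(Y\ge\tau)>0 .
$$

In both models the estimating function, (3.4) or (3.10) of NW, is
$$
U_n(\theta)=\frac1n\sum_{i=1}^n\int\bigl(Z_i-\langle Z\rangle_n\bigr)\,d\mu_i .
$$
Let $V=\langle ZZ'\rangle-\langle Z\rangle\langle Z\rangle'$, and put
$$
J(\theta)=E\int V\,dN\quad\text{(Cox)},
\qquad
J(\theta)=\int V s\,dt\quad\text{(additive)}.
$$
In each case $J$ is minus the $\theta$-derivative of the population estimating function $E\int(Z-\langle Z\rangle)\,d\mu$.

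**(H4)** $A=J(\theta_0)$ is nonsingular.

Since $V$ is a covariance matrix, $A$ is then positive definite. Finally, define the bounded random vector
$$
\xi=\int\bigl(Z-\langle Z\rangle\bigr)\bigl(d\mu-Wr\lambda_0\,dt\bigr)\qquad\text{at }\theta=\theta_0 .
$$

**Theorem.** *Assume (H1)–(H4) in either model. Fix any $\rho>0$ and let $\Theta_\rho=\{\theta:|\theta-\theta_0|\le\rho\}$. There is $c>0$ such that, with probability tending to one, $U_n$ has exactly one zero $\hat\theta_n$ in $\Theta_\rho$, and*
$$
c\,|\theta-\hat\theta_n|\le|U_n(\theta)|\qquad\text{for all }\theta\in\Theta_\rho. \tag{1}
$$
*Moreover,*
$$
\hat\theta_n-\theta_0=A^{-1}\,\frac1n\sum_{i=1}^n\xi_i+O_p(n^{-1}), \tag{2}
$$
*and $\sqrt n(\hat\theta_n-\theta_0)$ converges in distribution to $\mathcal N\bigl(0,\,A^{-1}E(\xi\xi')A^{-1}\bigr)$.*

*The same holds when $\Omega$ and $W$ are diagonal matrices whose diagonal entries satisfy (H1) and (H2). Coordinate $k$ of $U_n$ and of $\xi$ is then formed with the $k$th diagonal entries.*

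**Relation to the statement in NW.** Conditions (H1) and (H2) are their boundedness assumptions and standing assumptions on the weights, in the form used in their proofs. Condition (H3) is their model with independent censoring, and their Assumption (C) gives $P(Y\ge\tau)>0$. Condition (H4) is the nonsingularity in their Assumption (D). We do not use bounded variation or continuity of the density of $T$.

Given their compact parameter set $\Theta$, choose $\rho$ with $\Theta\subset\Theta_\rho$. By (1), every estimator $\tilde\theta_n\in\Theta$ with $U_n(\tilde\theta_n)=o_p(1)$ is consistent. If $U_n(\tilde\theta_n)=o_p(n^{-1/2})$, it has expansion (2) with remainder $o_p(n^{-1/2})$. Substituting the two rows of the table into $\xi$ gives exactly their representations (3.6) and (3.14).

## 3. A lemma on weighted averages

We write $\lesssim$ for an inequality up to a nonrandom factor independent of $n$ and $t$. A bar denotes an average over the $n$ subjects.

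**Lemma.** *Let $(w_i,g_i,\mu_i)$ be i.i.d., where $w_i\ge0$ and $g_i$ are real measurable processes and $\mu_i$ is a random signed measure. The dependence within a triple is arbitrary. Suppose that $w_i$, $|g_i|$ and the total mass of $|\mu_i|$ are bounded by a constant, and that $s(t)=Ew_1(t)$ is bounded away from zero. Put $m=E\mu_1$ and*
$$
\gamma=\frac{E(w_1g_1)}{s},\qquad
\delta=\frac{\sum_jw_jg_j}{\sum_jw_j}-\gamma\qquad(0/0=0).
$$
*Then*
$$
\frac1n\sum_i\int|\delta|\,d|\mu_i|=O_p(n^{-1/2}), \tag{3}
$$
$$
\frac1n\sum_i\int\delta\,d\mu_i=\frac1n\sum_j\int\frac{w_j(g_j-\gamma)}{s}\,dm+O_p(n^{-1}). \tag{4}
$$

**Proof.** The processes
$$
a_j=w_j(g_j-\gamma)/s,\qquad b_j=1-w_j/s
$$
are bounded and have mean zero at every $t$. The process $\delta$ is also bounded, because the ratio defining it is either a convex combination of the $g_j$ or zero.

Clearing the denominator gives $\delta(1-\bar b)=\bar a$. This remains true when all $w_j(t)$ vanish, since both sides are then zero. Thus $\delta-\bar a=\bar b\,\delta$. It follows that $|\delta|\lesssim|\bar a|+|\bar b|$, and hence that
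$$
\delta^2+|\delta-\bar a|\lesssim\bar a^2+\bar b^2 . \tag{5}
$$

*First calculation.* Fix the data of subject $i$. The other $a_j(t)$ remain independent and centred, so for every $t$,
$$
E\{\bar a(t)^2\mid\text{subject }i\}=\frac{a_i(t)^2+(n-1)E\{a_1(t)^2\}}{n^2}\lesssim\frac1n .
$$
The same bound holds for $\bar b$. The conditioning also fixes $\mu_i$, so (5) and Fubini's theorem give
$$
E\int\bigl(\delta^2+|\delta-\bar a|\bigr)\,d|\mu_i|\lesssim\frac1n .
$$
The Cauchy–Schwarz and Markov inequalities now give (3). The same bound lets us replace $\delta$ by $\bar a$ on the left of (4), at a cost of $O_p(n^{-1})$.

*Second calculation.* After this replacement, the difference between the two averages in (4) is
$$
\frac1{n^2}\sum_{i,j}h_{ij},\qquad h_{ij}=\int a_j\,d(\mu_i-m).
$$
The $h_{ij}$ are uniformly bounded. For $i\ne j$, averaging $h_{ij}$ over subject $i$ alone gives zero because $E\mu_i=m$. Averaging over subject $j$ alone gives zero because $Ea_j(t)=0$.

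Therefore $E(h_{ij}h_{kl})=0$ whenever some index occurs exactly once among $i,j,k,l$. At most $3n^2$ quadruples remain, so
$$
E\Bigl(\frac1{n^2}\sum_{i,j}h_{ij}\Bigr)^2\lesssim\frac1{n^2}.
$$
This proves (4). ∎

## 4. Proof of the theorem

We first take scalar weights. Every use of the lemma is at a fixed $\theta$, with $w=Wr$ and with $g$ an entry of $Z$ or $ZZ'$.

### Step 1. The estimating function at $\theta_0$

Given $Z$, an observed failure has subdensity
$$
\lambda(t\mid Z)\,P(T\ge t\mid Z)\,P(C\ge t\mid Z)=\lambda(t\mid Z)\,E\{H(t)\mid Z\}.
$$
Together with (H2), this shows that in both models, at $\theta=\theta_0$,
$$
E\int f(t,Z(t))\,d\mu=E\int f(t,Z(t))\,Wr\lambda_0\,dt
$$
for every bounded measurable $f$. Taking $f=Z-\langle Z\rangle$ gives $E\xi=0$. Taking $f$ to depend on $t$ alone gives $dm=s\lambda_0\,dt$ for $m=E\mu$.

Now write $Z_i-\langle Z\rangle_n=(Z_i-\langle Z\rangle)-(\langle Z\rangle_n-\langle Z\rangle)$ in $U_n(\theta_0)$, and apply (4) to the second term. The factor $s$ cancels, leaving
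$$
U_n(\theta_0)=\bar\xi+O_p(n^{-1}). \tag{6}
$$
In particular, $U_n(\theta_0)=O_p(n^{-1/2})$.

### Step 2. The derivative

Let $J_n=-\partial U_n/\partial\theta'$. We check three facts.

- **(a)** $J_n(\theta)=J(\theta)+O_p(n^{-1/2})$ for each $\theta$.
- **(b)** $J_n$ and $J$ are Lipschitz in $\theta$, with a nonrandom constant independent of $n$.
- **(c)** For some $c>0$, we have $v'J(\theta)v\ge2c|v|^2$ for all $\theta\in\Theta_\rho$ and $v\in\mathbb R^d$.

*Additive model.* Here
$$
J_n=\frac1n\sum_i\int\bigl(Z_i-\langle Z\rangle_n\bigr)Z_i'\,\Omega_iH_i\,dt .
$$
By (3), applied with Lebesgue measure, replacing $\langle Z\rangle_n$ by $\langle Z\rangle$ costs $O_p(n^{-1/2})$. What remains is an average of bounded i.i.d. matrices with mean $J$, so (a) holds. Neither $J_n$ nor $J=A$ depends on $\theta$, so (b) and (c) hold.

*Cox model.* Differentiating the ratio gives
$$
\partial_\theta\langle g\rangle=\langle gZ\rangle-\langle g\rangle\langle Z\rangle . \tag{7}
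$$
The same formula holds for $\langle\cdot\rangle_n$. If its denominator vanishes, it vanishes for all $\theta$, and both sides are zero. Hence
$$
J_n=\frac1n\sum_i\int V_n\,d\mu_i,\qquad V_n=\langle ZZ'\rangle_n-\langle Z\rangle_n\langle Z\rangle_n' .
$$
All these risk-set averages are bounded. So by (3), replacing $V_n$ by $V$ costs $O_p(n^{-1/2})$, and (a) follows as before. By (7), $V_n$ and $V$ have uniformly bounded $\theta$-derivatives, which gives (b).

For (c), note that
$$
v'Vv=\min_{x\in\mathbb R}\frac{E\{r\,(v'Z-x)^2\}}{Er}.
$$
Moving from $\theta_0$ to $\theta\in\Theta_\rho$ multiplies $r$ by a factor between $e^{-K\rho}$ and $e^{K\rho}$. Thus $v'J(\theta)v\ge e^{-2K\rho}\,v'Av$, and (c) follows.

### Step 3. The root

Apply (a) at the points of a finite $\varepsilon$-net of $\Theta_\rho$, and use (b) between them. Since $\varepsilon$ is arbitrary, $\sup_{\Theta_\rho}\|J_n-J\|\to0$ in probability. By (c) and (6), with probability tending to one,
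$$
v'J_n(\theta)v\ge c|v|^2\quad(\theta\in\Theta_\rho,\ v\in\mathbb R^d),
\qquad |U_n(\theta_0)|<c\rho/2 .
$$
Work on this event. For $\theta_1,\theta_2\in\Theta_\rho$, take $v=\theta_2-\theta_1$ and integrate the first inequality along the segment joining them. This gives $v'\{U_n(\theta_1)-U_n(\theta_2)\}\ge c|v|^2$, so
$$
|U_n(\theta_1)-U_n(\theta_2)|\ge c\,|\theta_1-\theta_2| . \tag{8}
$$

On the boundary of $\Theta_\rho$, (8) gives $|U_n|>c\rho/2>|U_n(\theta_0)|$. Hence $|U_n|^2$ attains its minimum over $\Theta_\rho$ at an interior point $\hat\theta_n$. Its gradient $-2J_n'U_n$ vanishes there. Since $J_n$ is invertible, $U_n(\hat\theta_n)=0$.

Inequality (8) now gives uniqueness and (1). Taking $\theta=\theta_0$ in (1) gives $\hat\theta_n-\theta_0=O_p(n^{-1/2})$. By Taylor's formula with (b), and then (a),
$$
U_n(\theta_0)=J_n(\theta_0)(\hat\theta_n-\theta_0)+O(|\hat\theta_n-\theta_0|^2)
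=A(\hat\theta_n-\theta_0)+O_p(n^{-1}).
$$
Comparison with (6) proves (2). The central limit theorem for the bounded, centred, i.i.d. vectors $\xi_i$ gives the normal limit.

For diagonal matrix weights, apply Step 1 to each coordinate of $U_n$, and (a) and (b) to each row of $J_n$, with the corresponding scalar weights. The matrix $J$ does not involve the weights, so (c) is unchanged. Step 3 did not use symmetry of $J_n$, so it applies as written. ∎

In the additive model $U_n$ is affine. Thus, on the event in Step 3, $\hat\theta_n$ is its only zero in all of $\mathbb R^d$ and equals the explicit estimator (3.12) of NW.

## 5. Uniform convergence in time can fail

The auxiliary Propositions 3.1 and 3.4 of NW give a Donsker property and a uniform rate for $\langle Z\rangle_n$. We neither use nor reprove them. Under our hypotheses, even uniform consistency can fail.

Take $\tau=C=1$ and $\Omega=W=1$. Let $T$ be standard exponential, and let $\varepsilon_1,\varepsilon_2,\dots$ be independent fair signs, independent of $T$. Put $Z(0)=0$ and
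$$
Z(t)=\varepsilon_k\qquad\text{for }2^{-k}<t\le2^{1-k}.
$$
Both models hold with $\theta_0=0$ and $\lambda_0=1$. At $\theta_0$ we have $\langle Z\rangle=0$ and $A=1-e^{-1}$, so the theorem applies.

For each $n$, there are almost surely infinitely many $k$ at which all $n$ subjects have sign $+1$. For large $k$, all subjects are at risk throughout the $k$th interval. Hence
$$
\sup_t\bigl|\langle Z\rangle_n(t,\theta_0)-\langle Z\rangle(t,\theta_0)\bigr|=1
\quad\text{almost surely, for every }n .
$$
So the theorem holds in cases where the uniform convergence used by the earlier proofs is false.

## Appendix. The abstract expansion of Nan and Wellner

NW state their general Z-estimation expansion as Lemma 2.2. It assumes consistency and stochastic equicontinuity, and was not used above. For completeness we record a short form of its standard proof, for which we claim no novelty. Order symbols here refer to outer probability.

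In their notation, with each $\eta$ evaluated at the accompanying $\theta$, put
$$
x_n=\sqrt n\,\Psi(\hat\theta_n,\hat\eta_n),\qquad
y_n=\sqrt n\,\Psi_n(\theta_0,\eta_0),
$$
$$
z_n=\sqrt n\,\dot\Psi_2(\theta_0,\eta_0)[(\hat\eta_n-\eta_0)(\cdot;\theta_0)],\qquad
u_n=\sqrt n\,A(\hat\theta_n-\theta_0).
$$
The assertion is $u_n=y_n+z_n+o_p(1)$.

Their conditions (ii) and (iv) say that $y_n$ and $z_n$ are $O_p(1)$. Since $\Psi(\theta_0,\eta_0)=0$ and $\Psi_n(\hat\theta_n,\hat\eta_n)=o_p(n^{-1/2})$, condition (i) gives
$$
|x_n+y_n|=o_p(1)(1+|x_n|).
$$
In either case of condition (iii), the remainder involving $\hat\eta_n-\eta_0$ is $o_p(n^{-1/2})$. Consistency and nonsingularity of $A$ therefore give
$$
|u_n-(z_n-x_n)|=o_p(1)(1+|u_n|).
$$
For any vectors $p,q$ and $0\le\epsilon\le1/2$, the triangle inequality shows that
$$
|p-q|\le\epsilon(1+|p|)\quad\Longrightarrow\quad|p-q|\le2\epsilon(1+|q|).
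$$
Applied to the first relation, this gives $x_n=-y_n+o_p(1)$. Applied to the second, it gives $u_n=z_n-x_n+o_p(1)=y_n+z_n+o_p(1)$. ∎

## References

Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study. *Ann. Statist.* 10, 1100–1120.

Bailey, K. R. (1983). The asymptotic joint distribution of regression and survival parameter estimates in the Cox regression model. *Ann. Statist.* 11, 39–48.

Borgan, Ø., Langholz, B., Samuelsen, S. O., Goldstein, L. and Pogoda, J. (2000). Exposure stratified case-cohort designs. *Lifetime Data Anal.* 6, 39–58.

Breslow, N. E. and Wellner, J. A. (2007). Weighted likelihood for semiparametric models and two-phase stratified samples, with application to Cox regression. *Scand. J. Statist.* 34, 86–102.

Chen, X., Linton, O. and Van Keilegom, I. (2003). Estimation of semiparametric models when the criterion function is not smooth. *Econometrica* 71, 1591–1608.

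Gu, M. (1992). On the Edgeworth expansion and bootstrap approximation for the Cox regression model under random censorship. *Canad. J. Statist.* 20, 399–414.

Hait, S. (2026). Orthogonal validation-augmented Cox regression with internally validated failure indicators: cross-fitted estimation, risk-set linearization, and validation design. arXiv:2608.28839.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 293–325.

Hu, J. K. (2024). Z-estimation system: a modular approach to asymptotic analysis. arXiv:2401.13948.

Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

Kulich, M. and Lin, D. Y. (2000). Additive hazards regression for case-cohort studies. *Biometrika* 87, 73–87.

Kulich, M. and Lin, D. Y. (2004). Improving the efficiency of relative-risk estimation in case-cohort studies. *J. Amer. Statist. Assoc.* 99, 832–844.

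Lai, T. L. and Wang, J. Q. (1993). Edgeworth expansions for symmetric statistics with applications to bootstrap methods. *Statist. Sinica* 3, 517–542.

Lin, D. Y., Wei, L. J., Yang, I. and Ying, Z. (2000). Semiparametric regression for the mean and rate functions of recurrent events. *J. Roy. Statist. Soc. B* 62, 711–730.

Lin, D. Y. and Ying, Z. (1994). Semiparametric analysis of the additive risk model. *Biometrika* 81, 61–71.

Mukhin, Y., Oprea, T., Anderer, A., Yu, C. L. and Bradic, J. (2026). Surrogate-powered causal inference with censored outcomes. arXiv:2610.05486.

Nan, B. and Wellner, J. A. (2013). A general semiparametric Z-estimation approach for case-cohort studies. *Statist. Sinica* 23, 1155–1180. arXiv:1204.2579.

Prentice, R. L. (1986). A case-cohort design for epidemiologic cohort studies and disease prevention trials. *Biometrika* 73, 1–11.

Saegusa, T. and Wellner, J. A. (2013). Weighted likelihood estimation under two-phase sampling. *Ann. Statist.* 41, 269–295.

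Self, S. G. and Prentice, R. L. (1988). Asymptotic distribution theory and efficiency results for case-cohort studies. *Ann. Statist.* 16, 64–81.
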